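\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\T{\mathcal T}
\newcommand\LL{\mathcal L}
\newcommand\ee{{\mathcal E}}
\newcommand\A{{\mathcal A}}
\newcommand\vv{\textsc{v}}
\newcommand\ww{\textsc{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lagrange multipliers of prescribed mass NLS ground states\\
on metric graphs: short proofs of uniqueness and non--uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dovetta, Serra and Tilli proved that on a noncompact metric graph all NLS ground states of mass $\mu$ have the same Lagrange multiplier, except for at most countably many $\mu$, and that exceptional masses do occur for every power $p\in(2,6)$. We give short proofs of both theorems. Each is reduced to a statement about one function of one variable, the least action level. In particular, non--uniqueness follows from a strict inequality between three values of this function, and requires no information on the shape or the asymptotic behavior of ground states.
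\end{abstract}

\section{Introduction}

Let $\G$ be a noncompact metric graph and let $p\in(2,6]$. A \emph{ground state of mass $\mu>0$} is a minimizer of the energy
\[
E(u,\G)=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\G|u|^p\,dx
\]
on the set $H^1_\mu(\G)=\{u\in H^1(\G):\|u\|_2^2=\mu\}$. We write $\ee_\G(\mu)$ for the infimum. Every ground state satisfies
\begin{equation}\label{nls}
u''+|u|^{p-2}u=\lambda u
\end{equation}
on the edges, with Kirchhoff conditions at the vertices. The multiplier $\lambda$ is not prescribed, and one may ask whether the mass determines it.

The answer was given by Dovetta, Serra and Tilli \cite{DST} in two parts. First, the mass determines $\lambda$ outside an at most countable set $Z$, the set of corners of $\ee_\G$ \cite[Theorem 2.5]{DST}. Second, for every $p\in(2,6)$ and $\mu>0$ there is a graph for which $\mu\in Z$ \cite[Theorem 2.10]{DST} (we follow the numbering of the arXiv version). The second part is by far the harder. Its proof studies minimization problems with an extra constraint on the position of the maximum, equates two such levels by the Brouwer--Miranda theorem, shows by rearrangements that the minimizers are ground states, and finally separates the two multipliers by identifying the limits of these ground states along a degenerating sequence of graphs.

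Later work has exploited the least action level $\A_\G(\lambda)$ of \eqref{nls}. The same authors showed in \cite{DST23} that, up to normalization, the energy level is the Legendre transform of the action level, and that two action minimizers with the same $\lambda$ and different masses make the latter nonconvex; see also \cite{JL,DDGS}. Agostinho, Correia and Tavares \cite{ACT} proved $Z\ne\emptyset$ on the line with one terminal edge, using the fact that the mass of action minimizers is not monotone in $\lambda$. Dovetta \cite{D} extended this to many other graphs, and there are versions for polygons \cite{DSTe} and for nodal solutions \cite{DG}. These non--uniqueness results perturb the $L^2$--critical problem, so they need $p$ close to the critical power. For arbitrary $p\in(2,6)$ we know of no proof other than the original one.

In this paper we prove the two theorems of \cite{DST} in full. From the works above we take the Legendre duality, which we reprove in a few lines, and the principle that a loss of convexity of $\A_\G$ leads to non--uniqueness. From \cite{DST} we take the graph, and with it the idea of letting a terminal edge compete with a distant loop.

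The new point is how convexity is shown to fail. When the edge joining the two parts of the graph becomes long, the action level converges to the minimum of the levels of the two parts. Measured against the level of the half-line, the part with the terminal edge is optimal only as $\lambda\to\infty$, and the part with the loop only as $\lambda\to0$. Scaling then allows us to make the two levels cross at a nonzero angle, so that their minimum is not convex. Unlike a corner of $\ee_\G$, nonconvexity survives small perturbations. Hence only numbers have to be passed to the limit, and never ground states. No second constraint, fixed point theorem or rearrangement is needed.

For the countability theorem, duality replaces the compactness theory for sequences of ground states by the convergence of a monotone sequence of numbers. A single argument covers $p<6$ and $p=6$, threshold masses included. In \cite[Section 5]{DST} that theorem is applied, by a short ODE argument, to obtain uniqueness of the ground state itself on two families of graphs. We do not revisit this application.

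\medskip
Section \ref{state} contains the statements and the basic properties of $\A_\G$. In Section \ref{comp} we prove a compactness lemma and the duality. The two theorems are proved in Sections \ref{mult} and \ref{nonuni}, which are independent of each other.

\section{Notation, setting and main results}\label{state}

All graphs are connected and have finitely many edges; \emph{noncompact} means that some edge is a half-line. Functions are real valued. We denote by $M(\mu)$ the set of ground states of mass $\mu$. Testing \eqref{nls} with $u$ shows that the multiplier of $u\in M(\mu)$ is
\[
\LL(u)=\frac{\|u\|_p^p-\|u'\|_2^2}{\|u\|_2^2},
\]
and we use this formula to define $\LL$ on all of $H^1(\G)\setminus\{0\}$. We set
\[
\Lambda^-(\mu)=\inf_{M(\mu)}\LL,\qquad \Lambda^+(\mu)=\sup_{M(\mu)}\LL .
\]

For $\lambda>0$, let $Q_\lambda(u)=\|u'\|_2^2+\lambda\|u\|_2^2$ and, with $\kappa=\frac12-\frac1p$,
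\[
S_\G(\lambda)=\inf_{u\ne0}\frac{Q_\lambda(u)}{\|u\|_p^2},\qquad
A_\lambda(u)=\kappa\left(\frac{Q_\lambda(u)}{\|u\|_p^2}\right)^{\frac p{p-2}},\qquad
\A_\G(\lambda)=\inf_{u\ne0}A_\lambda(u)=\kappa\, S_\G(\lambda)^{\frac p{p-2}},
\]
the infima being taken in $H^1(\G)$. Thus $\A_\G$ is the usual least action level on the Nehari manifold. As an infimum of increasing affine functions, $S_\G$ is concave and nondecreasing. Hence $\A_\G$ is \emph{nondecreasing and locally Lipschitz} on $(0,\infty)$.

If $k\G$ is the graph $\G$ with all lengths multiplied by $k$, a change of variables gives
\begin{equation}\label{scal}
\A_\G(\lambda)=\lambda^\gamma\A_{\sqrt\lambda\,\G}(1),\qquad \gamma=\frac{p+2}{2(p-2)} .
\end{equation}
On every noncompact graph,
\begin{equation}\label{bounds}
\kappa\lambda^\gamma\le\A_\G(\lambda)\le\A_\R(\lambda)=\lambda^\gamma\A_\R(1).
\end{equation}
By \eqref{scal} it is enough to check this at $\lambda=1$. Integrating $(u^2)'$ along a simple path to infinity gives $\|u\|_\infty^2\le Q_1(u)$, so $\|u\|_p^p\le\|u\|_\infty^{p-2}\|u\|_2^2\le Q_1(u)^{p/2}$, which is the lower bound. The upper bound holds because compactly supported functions are dense in $H^1(\R)$ and can be placed on a half-line of $\G$.

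We shall also use the triangle inequality in $L^{p/2}$, in the form
\begin{equation}\label{tri}
\|u\|_p^2\le\sum_i\|u_i\|_p^2\qquad\text{if }u^2=\sum_iu_i^2\text{ a.e.}
\end{equation}
As $p>2$, it is strict when the $u_i$ live on disjoint sets and at least two of them are nonzero.

\begin{remark}[The line and the half-line]\label{line}
Besides the Brezis--Lieb lemma, our proofs use only the following classical facts (see \cite{Nagy} and \cite[Chapter 8]{Caz}). The level $\A_\R(1)$ is attained exactly by the nonzero multiples of the translates of
\[
\phi(x)=\big(\cosh\tfrac{p-2}2x\big)^{-\frac2{p-2}} .
\]
By even reflection, $\A_{\R^+}(1)=\frac12\A_\R(1)$, and this level is attained exactly by the nonzero multiples of $\phi|_{\R^+}$. If $p<6$, then $\ee_\R(\mu)=-\theta_p\mu^{2\beta+1}$ with $\theta_p>0$ and $\beta=\frac{p-2}{6-p}$; note that $\gamma=1+\frac1{2\beta}$. If $p=6$, then $\ee_\R(\mu)=0$ for $\mu\le\mu_\R=\sqrt3\pi/2$.
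\end{remark}

The first theorem concerns masses $\mu$ such that
\begin{equation}\label{H}
\ee_\G(\mu)<\ee_\R(\mu),\qquad\text{or}\qquad p=6\ \text{ and }\ \mu<\mu_\R .
\end{equation}

\begin{theorem}\label{thmA}
Let $p\in(2,6]$, let $\G$ be a noncompact graph, and let $J$ be an interval of masses at which ground states exist and \eqref{H} holds. Set $Z=\{\mu\in J:\Lambda^-(\mu)<\Lambda^+(\mu)\}$ and $I=J\setminus Z$. Then
\begin{itemize}
\item[i)] $Z$ is at most countable;
\item[ii)] the function $\overline\lambda=\Lambda^-=\Lambda^+$ is strictly increasing on $I$;
\item[iii)] for $\mu\in J$,
\[
(\ee_\G)'_+(\mu)=-\tfrac12\Lambda^+(\mu)\ \text{ if }\mu<\sup J,\qquad
(\ee_\G)'_-(\mu)=-\tfrac12\Lambda^-(\mu)\ \text{ if }\mu>\inf J .
\]
Thus $\ee_\G$ is differentiable at an interior point $\mu$ of $J$ exactly when $\mu\in I$, and then $\ee_\G'(\mu)=-\frac12\overline\lambda(\mu)$.
\end{itemize}
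\end{theorem}

\begin{remark}
This covers all the cases of \cite[Theorem 2.5]{DST}, which are listed in \cite[Remark 2.6]{DST}.

If $p<6$, the inequality $\ee_\G(\mu)<\ee_\R(\mu)$ implies that ground states exist (\cite[Theorem 3.3]{AST2}; this also follows from Lemma \ref{dual} and \eqref{K} below). It is an open condition on $\mu$, since $\ee_\G$ is upper semicontinuous by \eqref{leg}. So $J$ can be enlarged to an open interval, and both formulas in iii) hold at every point of $J$.

If $p=6$, the graphs considered in \cite{DST} have no terminal edge and have critical mass $\mu_\G<\mu_\R$. The interval is $(\mu_\G,\mu_\R]$ if there is exactly one half-line, and $[\mu_\G,\mu_\R]$ otherwise. As in \cite{DST}, we take from \cite{AST3} that ground states exist at these masses, and that $\ee_\G$ is zero on $(0,\mu_\G]$, negative on $(\mu_\G,\mu_\R]$ and $-\infty$ beyond $\mu_\R$. Hence \eqref{H} holds on the whole interval. At $\mu_\G$ and $\mu_\R$ the derivative formulas can only refer to the inward derivative, here as in \cite{DST}.
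\end{remark}

For the second theorem, fix $N\ge1$. The graph $\G(r,s,t)$ has two vertices $\vv,\ww$ joined by an edge of length $r$. At $\vv$ it carries $N$ half-lines and a terminal edge of length $t$, and at $\ww$ a loop of length $s$ (Figure \ref{fig}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\fill (0,0) circle (2pt) (6,0) circle (2pt) (0,1.3) circle (2pt);
\draw (0,0)--(6,0) node[midway,above]{$r$};
\draw (0,0)--(0,1.3) node[midway,right]{$t$};
\draw (6.7,0) circle (0.7);
\node at (7.7,0) {$s$};
\node at (0.2,-0.35) {$\vv$};
\node at (5.7,-0.35) {$\ww$};
\draw (0,0)--(-2,0.6) (0,0)--(-2,0) (0,0)--(-2,-0.6);
\draw[dashed] (-2,0.6)--(-3,0.9) (-2,0)--(-3,0) (-2,-0.6)--(-3,-0.9);
\end{tikzpicture}
\caption{The graph $\G(r,s,t)$ with $N=3$.}\label{fig}
\end{figure}

\begin{theorem}\label{thmB}
Let $p\in(2,6)$, $N\ge1$ and $\mu>0$. There are $r,s,t>0$ such that $\G=\G(r,s,t)$ satisfies $\ee_\G(\mu)<\ee_\R(\mu)$ and has two ground states of mass $\mu$ with different Lagrange multipliers.
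\end{theorem}

For $N\ge2$ this is \cite[Theorem 2.10]{DST}. The two ground states may be taken nonnegative, since $u$ and $|u|$ have the same mass, energy and multiplier.

\section{Compactness and duality}\label{comp}

In this section $p\in(2,6]$ and $\G$ is any noncompact graph. The first lemma is standard (see for instance \cite{DDGST}). It is the only place where we extract a limit from a sequence of functions.

\begin{lemma}\label{exist}
If $\A_\G(\lambda)<\A_\R(\lambda)$, then $\A_\G(\lambda)$ is attained.
\end{lemma}

\begin{proof}
Let $\|u_n\|_p=1$ and $Q_\lambda(u_n)\to S_\G(\lambda)$. Along a subsequence, $u_n\to u$ weakly in $H^1(\G)$ and locally uniformly. Put $w_n=u_n-u$ and $m=\|u\|_p^p\in[0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|w_n\|_p^p\to1-m$.

Let $\chi$ be $0$ on the bounded edges and $\min\{x,1\}$ on each half-line. The restriction of $\chi w_n$ to a half-line extends by zero to a function in $H^1(\R)$. By \eqref{tri}, and since $w_n\to0$ locally uniformly,
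\[
Q_\lambda(w_n)+o(1)\ge Q_\lambda(\chi w_n)\ge S_\R(\lambda)\|\chi w_n\|_p^2=S_\R(\lambda)(1-m)^{2/p}+o(1).
\]
As $Q_\lambda(u_n)=Q_\lambda(u)+Q_\lambda(w_n)+o(1)$ and $2/p<1$, we get
\[
S_\G(\lambda)\ge Q_\lambda(u)+S_\R(\lambda)(1-m)^{2/p}\ge S_\G(\lambda)\,m+S_\R(\lambda)(1-m).
\]
Since $S_\G(\lambda)<S_\R(\lambda)$, this forces $m=1$, and then $Q_\lambda(u)=S_\G(\lambda)$.
\end{proof}

Energy and action are linked as follows: for $u\ne0$ and $\lambda>0$,
\begin{equation}\label{young}
E(u,\G)+\frac\lambda2\|u\|_2^2\le A_\lambda(u),\qquad\text{with equality if and only if }\LL(u)=\lambda .
\end{equation}
Indeed, $A_\lambda(u)$ is the maximum over $\sigma>0$ of $\frac{\sigma^2}2Q_\lambda(u)-\frac{\sigma^p}p\|u\|_p^p$. The left-hand side is the value at $\sigma=1$, which is the maximum point exactly when $Q_\lambda(u)=\|u\|_p^p$.

The next lemma is essentially \cite[Theorems 1.2 and 1.3]{DST23}.

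\begin{lemma}\label{dual}
For every $\mu>0$,
\begin{equation}\label{leg}
\ee_\G(\mu)=\inf_{\lambda>0}\Big(\A_\G(\lambda)-\frac{\lambda\mu}2\Big)\le0 .
\end{equation}
Let $D_\G(\mu)$ be the set of $\lambda>0$ attaining this infimum. If \eqref{H} holds, then $\LL(M(\mu))=D_\G(\mu)$.
\end{lemma}

\begin{proof}
The infimum in \eqref{leg} is nonpositive, as one sees from \eqref{bounds} by letting $\lambda\to0$. Since $A_\lambda$ is homogeneous of degree zero, its infimum on $H^1_\mu(\G)$ is $\A_\G(\lambda)$, so \eqref{young} gives $\ee_\G(\mu)\le\A_\G(\lambda)-\lambda\mu/2$ for all $\lambda>0$. For the converse we need only consider $u\in H^1_\mu(\G)$ with $E(u,\G)\le0$. Then $\|u'\|_2^2\le\frac2p\|u\|_p^p$, so $\lambda=\LL(u)$ is positive, and by \eqref{young}
\[
E(u,\G)=A_\lambda(u)-\frac{\lambda\mu}2\ge\A_\G(\lambda)-\frac{\lambda\mu}2 .
\]
This proves \eqref{leg} and, applied to ground states, the inclusion $\LL(M(\mu))\subset D_\G(\mu)$.

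Now assume \eqref{H} and let $\lambda\in D_\G(\mu)$. Then
\[
\A_\G(\lambda)-\frac{\lambda\mu}2=\ee_\G(\mu)<\A_\R(\lambda)-\frac{\lambda\mu}2 .
\]
Indeed, by \eqref{leg} on $\R$, the right-hand side is at least $\ee_\R(\mu)$, and in the second case of \eqref{H} it is larger than $\ee_\R(\mu_\R)=0$. By Lemma \ref{exist}, $\A_\G(\lambda)$ is attained by some $u$, which we normalize to have mass $\mu$. By \eqref{young}, $E(u,\G)\le\A_\G(\lambda)-\lambda\mu/2=\ee_\G(\mu)$. So $u\in M(\mu)$ and equality holds in \eqref{young}, that is, $\LL(u)=\lambda$.
\end{proof}

Since $\A_\G$ is continuous, minimality in \eqref{leg} passes to the limit:
\begin{equation}\label{closed}
\lambda_n\in D_\G(\mu_n),\quad\lambda_n\to\lambda\in(0,\infty),\quad\mu_n\to\mu\in(0,\infty)\qquad\Longrightarrow\qquad\lambda\in D_\G(\mu).
\end{equation}

\section{Proof of Theorem \ref{thmA}}\label{mult}

By Lemma \ref{dual}, $D_\G(\mu)=\LL(M(\mu))\ne\emptyset$ for all $\mu\in J$. Let $u\in M(\mu)$, $\lambda=\LL(u)$ and $\nu\ne\mu$. The function $v=\sqrt{\nu/\mu}\,u$ has $\LL(v)\ne\lambda$, because $\LL(\sigma u)$ is strictly increasing in $\sigma>0$. Applying \eqref{young} to $v$ and to $u$,
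\[
\ee_\G(\nu)+\frac{\lambda\nu}2<A_\lambda(v)=A_\lambda(u)=\ee_\G(\mu)+\frac{\lambda\mu}2 .
\]
Using this at both of two masses $\mu<\nu$ in $J$, we obtain
\begin{equation}\label{sand}
\lambda<-2\,\frac{\ee_\G(\nu)-\ee_\G(\mu)}{\nu-\mu}<\lambda'\qquad\text{for all }\lambda\in D_\G(\mu),\ \lambda'\in D_\G(\nu).
\end{equation}
This gives ii). It also shows that the nonempty open intervals $(\Lambda^-(\mu),\Lambda^+(\mu))$, $\mu\in Z$, are pairwise disjoint, which gives i).

For iii), choose $\lambda_\nu\in D_\G(\nu)$ for each $\nu\in J$, and let $\mu<\sup J$. By \eqref{sand}, as $\nu\downarrow\mu$ the numbers $\lambda_\nu$ decrease to a limit $\lambda_*\ge\Lambda^+(\mu)>0$. By \eqref{closed}, $\lambda_*\in D_\G(\mu)$, so $\lambda_*=\Lambda^+(\mu)$. The middle term of \eqref{sand} lies between $\Lambda^+(\mu)$ and $\lambda_\nu$, and therefore tends to $\Lambda^+(\mu)$. Likewise, if $\mu>\inf J$ and $\nu\uparrow\mu$, then $\lambda_\nu$ increases to a positive limit not exceeding $\Lambda^-(\mu)$. By \eqref{closed} this limit is $\Lambda^-(\mu)$, and \eqref{sand} gives the left derivative. \qed

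\section{Non--uniqueness: proof of Theorem \ref{thmB}}\label{nonuni}

In this section $p\in(2,6)$, so that $\gamma>1$. We begin with a criterion valid on any noncompact graph. It is the common tangent construction familiar from thermodynamics, and plays the role that the non--monotonicity of the mass has in \cite{ACT,D}.

\begin{proposition}\label{crit}
There is a compact interval $K\subset(0,\infty)$, depending only on $p$, with the following property. Suppose that a noncompact graph $\G$ satisfies, for some $\delta\in(0,1)$,
\begin{equation}\label{hyp}
\A_\G<\A_\R\ \text{ on }K,\qquad\A_\G(1-\delta)+\A_\G(1+\delta)<2\A_\G(1).
\end{equation}
Then there is $\mu>0$ such that $\ee_\G(\mu)<\ee_\R(\mu)$ and $\Lambda^-(\mu)<1<\Lambda^+(\mu)$.
\end{proposition}

\begin{proof}
By \eqref{bounds} and \eqref{leg}, the continuous function $\lambda\mapsto\A_\G(\lambda)-\lambda\mu/2$ tends to $0$ at $0$ and to $+\infty$ at infinity, and its infimum is at most $\ee_\R(\mu)<0$. So it has minimum points, and they satisfy $\kappa\lambda^\gamma-\lambda\mu/2\le-\theta_p\mu^{2\beta+1}$. Hence, for every noncompact graph and every $\mu>0$,
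\begin{equation}\label{K}
\emptyset\ne D_\G(\mu)\subset K_\mu:=[c_1\mu^{2\beta},c_2\mu^{2\beta}],\qquad c_1=2\theta_p,\quad c_2=(2\kappa)^{-2\beta}.
\end{equation}
We take $K=[c_1/c_2,c_2/c_1]$, so that $K_\mu\subset K$ whenever $1\in K_\mu$.

Consider the set of masses $\mu$ for which $D_\G(\mu)$ meets $(0,1]$, and the set of those for which it meets $[1,\infty)$. By \eqref{K} both are nonempty and they cover $(0,\infty)$. By \eqref{K} and \eqref{closed} both are closed in $(0,\infty)$. So they have a common point $\mu$. The second inequality in \eqref{hyp} is unchanged if a linear function is subtracted from $\A_\G$, so it shows that $1\notin D_\G(\mu)$. Thus $D_\G(\mu)$ contains two points $\lambda_1<1<\lambda_2$.

In particular $1\in K_\mu$, so $K_\mu\subset K$. By \eqref{K} on $\R$ there is $\lambda_0\in D_\R(\mu)\subset K$, and then
\[
\ee_\G(\mu)\le\A_\G(\lambda_0)-\frac{\lambda_0\mu}2<\A_\R(\lambda_0)-\frac{\lambda_0\mu}2=\ee_\R(\mu).
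\]
By Lemma \ref{dual}, $\lambda_1$ and $\lambda_2$ are multipliers of ground states of mass $\mu$.
\end{proof}

As $r\to\infty$, the graph $\G(r,s,t)$ separates into two pieces. One is the graph $\G_t$ formed by $N+1$ half-lines and a terminal edge of length $t$, joined at $\vv$. The other is the tadpole $\T_s$, formed by one half-line and a loop of length $s$, joined at $\ww$.

\begin{lemma}\label{long}
Fix $s,t>0$. As $r\to\infty$, $\A_{\G(r,s,t)}\to\min\{\A_{\G_t},\A_{\T_s}\}$ locally uniformly on $(0,\infty)$.
\end{lemma}

\begin{proof}
The functions are nondecreasing and the limit is continuous, so pointwise convergence suffices. Fix $\lambda$ and put $S=\min\{S_{\G_t}(\lambda),S_{\T_s}(\lambda)\}$. A compactly supported function on $\G_t$ or on $\T_s$ can be regarded as a function on $\G(r,s,t)$ once $r$ is large. By density, $\limsup_{r\to\infty}S_{\G(r,s,t)}(\lambda)\le S$.

For the lower bound we use IMS localization (see \cite{Simon}). Identify the edge from $\vv$ to $\ww$ with $[0,r]$, set there $\chi_1=\cos\frac{\pi x}{2r}$ and $\chi_2=\sin\frac{\pi x}{2r}$, and extend both continuously by constants. Then $\chi_1^2+\chi_2^2=1$. If $u\in H^1(\G(r,s,t))$, we may regard $\chi_1u$ as a function on $\G_t$ and $\chi_2u$ as a function on $\T_s$. Expanding the derivatives and using \eqref{tri},
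\[
\Big(1+\frac{\pi^2}{4\lambda r^2}\Big)Q_\lambda(u)\ge Q_\lambda(u)+\frac{\pi^2}{4r^2}\int_0^ru^2\,dx=Q_\lambda(\chi_1u)+Q_\lambda(\chi_2u)\ge S\|u\|_p^2 .
\]
Hence $\liminf_{r\to\infty}S_{\G(r,s,t)}(\lambda)\ge S$.
\end{proof}

Set
\[
f(t)=\A_{\G_t}(1),\qquad g(s)=\A_{\T_s}(1),\qquad a=\A_{\R^+}(1).
\]
By \eqref{scal},
\begin{equation}\label{fg}
\A_{\G_t}(\lambda)=\lambda^\gamma f(t\sqrt\lambda),\qquad\A_{\T_s}(\lambda)=\lambda^\gamma g(s\sqrt\lambda).
\end{equation}
In particular $f$ and $g$ are locally Lipschitz on $(0,\infty)$. The next lemma is all we need to know about the two pieces.

\begin{lemma}\label{pieces}
We have $f>a$ and $g>a$ on $(0,\infty)$, and $\lim_{t\to\infty}f(t)=\lim_{s\to0}g(s)=a$.
\end{lemma}

\begin{proof}
Suppose that $g(s)\le a$. Since $a<\A_\R(1)$, Lemma \ref{exist} provides a minimizer $u$ on $\T_s$. Detaching one end of the loop from $\ww$ turns $u$ into a function on $\R^+$ with $u(0)=u(s)$ and $A_1(u)\le a$. By Remark \ref{line} it is a nonzero multiple of $\phi$. This is impossible, as $\phi(s)<\phi(0)$.

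Suppose that $f(t)\le a$, and again let $u$ be a minimizer. Split $\G_t$ at $\vv$ into $N+1\ge2$ copies of $\R^+$, one of which consists of the terminal edge followed by a half-line. The restrictions $u_i$ of $u$ satisfy
\[
S_{\R^+}(1)\|u\|_p^2\ge Q_1(u)=\sum_iQ_1(u_i)\ge S_{\R^+}(1)\sum_i\|u_i\|_p^2\ge S_{\R^+}(1)\|u\|_p^2 .
\]
Equality holds throughout. So exactly one $u_i$ is nonzero, by the strict case of \eqref{tri}, and it is a multiple of $\phi$. Since $\phi$ never vanishes, this contradicts the continuity of $u$ at $\vv$.

Finally, placing compactly supported functions of $H^1(\R^+)$ on the terminal edge, with the origin at its tip, gives $\limsup_{t\to\infty}f(t)\le a$. The function equal to $\phi$ on the half-line of $\T_s$ and to $\phi(0)$ on the loop gives $\limsup_{s\to0}g(s)\le a$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmB}]
We choose $t$, then $s$, then $r$. Using Lemma \ref{pieces}, fix $b$ with $a<b<\min\{f(1),g(1)\}$. By \eqref{bounds}, $b<\A_\R(1)$.

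Let $t_0$ be the largest point at which $f=b$, so that $f<b$ on $(t_0,\infty)$. Since $f$ is locally Lipschitz and $f(t_0+1)<f(t_0)$, there is $t>t_0$ at which $f$ is differentiable and
\[
f'(t)<0 .
\]
Put $y=f(t)\in(a,b)$. Since $g(0^+)=a<y<g(1)$, there is a smallest $s>0$ with $g(s)=y$, and $g\le y$ on $(0,s]$.

By Lemma \ref{long} and \eqref{fg}, as $r\to\infty$ the level $\A_{\G(r,s,t)}$ converges locally uniformly to
\[
B(\lambda)=\lambda^\gamma\min\big\{f(t\sqrt\lambda),\,g(s\sqrt\lambda)\big\}.
\]
We have $B(1)=y$. Bounding the minimum by its second entry for $\lambda\le1$, and by its first entry for $\lambda\ge1$, we find
\[
B(\lambda)\le b\lambda^\gamma<\A_\R(\lambda)\qquad\text{for all }\lambda>0
\]
and, as $\delta\downarrow0$,
\[
B(1-\delta)+B(1+\delta)\le(1-\delta)^\gamma y+(1+\delta)^\gamma f\big(t\sqrt{1+\delta}\big)=2B(1)+\tfrac12tf'(t)\,\delta+o(\delta).
\]
Fix $\delta\in(0,1)$ so small that the right-hand side is less than $2B(1)$. Then $B$ satisfies both strict inequalities in \eqref{hyp}, and hence so does $\A_{\G(r,s,t)}$ for all large $r$. For such $r$, Proposition \ref{crit} gives the conclusion of the theorem at some mass $\mu_0>0$.

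It remains to rescale. The map $u\mapsto k^{2/(p-2)}u(k\,\cdot)$ is a bijection from $H^1(\G(r,s,t))$ to $H^1(\G(r/k,s/k,t/k))$, and from $H^1(\R)$ to itself. It multiplies the mass by $k^{1/\beta}$, the energy by $k^{2\gamma}$ and $\LL$ by $k^2$. The choice $k=(\mu/\mu_0)^\beta$ gives the theorem at the prescribed mass $\mu$.
\end{proof}

\end{document}
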